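\documentclass{amsart}

\usepackage{mathtools,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}
\usepackage[margin=1.45in]{geometry}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\mr}[1]{\mathrm{#1}}
\newcommand{\bfc}{\underline{\mathbf{c}}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\inte}{int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\title[A short proof of stability for unlinked circles]{A short proof of homological stability for unlinked circles in a 3-manifold}
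\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}We give a short proof of Kupers' homological stability theorem for unlinked circles in a $3$-manifold. It yields the optimal stable range.\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This note concerns the following spaces. All manifolds and embeddings are smooth, spaces of them carry the $C^\infty$-topology, and homology has integer coefficients.

\begin{definition}For a $3$-manifold $M$, let $\mr{Emb}^\mr{unl}(\bigsqcup_k S^1,M)$ consist of the restrictions to the boundary of embeddings $\bigsqcup_k D^2 \hookrightarrow \inte M$. The \emph{space of $k$ unlinked circles} is the quotient
\[\cC_k(M) \coloneqq \mr{Emb}^\mr{unl}\Big(\bigsqcup_k S^1,M\Big)\Big/\,\mr{Diff}\Big(\bigsqcup_k S^1\Big).\]
\end{definition}

Pushing along a collar shows that the homotopy type is the same if circles and disks may touch $\partial M$.

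\begin{notation}We regard $\bfc \in \cC_k(M)$ as a set of $k$ circles and write $c \in \bfc$ for one of them.\end{notation}

From now on $M$ is path-connected with non-empty boundary, and $\partial_0 M$ is a fixed boundary component. We do not assume that $M$ is compact or orientable. A \emph{half-ball} $W \subset M$ is the image of $\{|x| \leq 1\}$ under a chart $\bR^2 \times [0,\infty) \hookrightarrow M$ sending $\bR^2 \times \{0\}$ into $\partial_0 M$. Its interior $\inte W \cong \bR^3$ excludes the flat face. Pushing radially away from the center gives a diffeomorphism
\[\rho_W \colon \inte M \lra (\inte M) \setminus W.\]
It is isotopic to the identity through embeddings in $\inte M$, and can be taken to be the identity outside any given neighborhood of $W$. After choosing $c \in \cC_1(\inte W)$ we obtain the \emph{stabilization map}
\[t \colon \cC_k(M) \lra \cC_{k+1}(M), \qquad t(\bfc) \coloneqq c \sqcup \rho_W(\bfc).\]
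Its homotopy class does not depend on the choices (Lemma \ref{lem.unique}).

\begin{theorem}\label{thm.main} The map $t_* \colon H_i(\cC_k(M)) \to H_i(\cC_{k+1}(M))$ is split injective for all $i$ and $k$, and is an isomorphism for $i \leq \lfloor \frac{k}{2} \rfloor$.\end{theorem}

\begin{remark}With the range $i \leq \lfloor \frac{k-2}{2} \rfloor$ this is the main theorem of Kupers \cite{kupers}. The range above is optimal for every $M$, see Section \ref{sec.complements}. Stability for disconnected submanifolds of higher codimension is due to Palmer \cite{palmer}, and was reproved and extended by Gu\`es \cite{gues}. Neither treats circles in a $3$-manifold. For the fundamental groups of $\cC_k(D^3)$, stability is due to Hatcher and Wahl \cite{hatcherwahl}.\end{remark}

We work with one cycle at a time. Take a family of unlinks parametrized by an $i$-dimensional complex. Surgery along innermost circles lets us enclose the circles in balls, locally in the parameter, so that balls around different circles never meet. An elementary lemma of dimension theory singles out one ball per circle, at the price of giving up at most $i$ circles at each parameter value. The same lemma then singles out arcs from the balls to the boundary, at the price of $i$ more. If there are more than $2i$ circles, one always survives. A Mayer--Vietoris argument then shows that the cycle is homologous to one in the image of $t$.

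\begin{remark}The plan of first finding disks by Hatcher's surgery method \cite{hatcher} and then tethering them to the boundary is Kupers'. He carries it out by proving that a semisimplicial space of tethered disks is highly connected. This takes surgery along arcs as well as circles, a bad simplex argument, a comparison of several weakly Cohen--Macaulay complexes, a passage from discrete to topologized complexes, and comparisons of embedding spaces using immersion theory and curve shortening. Here the only connectivity statement is Lemma \ref{lem.contractible}, which needs no surgery along arcs, and the other steps are replaced by the two lemmas of Section \ref{sec.simpl}. No space of disks or arcs is ever topologized. Our outside inputs are transversality, isotopy extension and the disk theorem \cite{hirsch}, together with basic singular homology.\end{remark}

Let $\cE_k(D^3) \subset \cC_k(D^3)$ be the subspace where all circles are round. Brendle and Hatcher proved that this inclusion is a homotopy equivalence \cite[Theorem 4.1]{brendlehatcher}. As in \cite{kupers}, we obtain the following consequence.

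\begin{corollary}Stabilization induces an isomorphism $H_i(\cE_k(D^3)) \cong H_i(\cE_{k+1}(D^3))$ for $i \leq \lfloor \frac{k}{2} \rfloor$.\end{corollary}

\section{Simplicial techniques}\label{sec.simpl}

In this section $Z$ is a finite simplicial complex, which we identify with its geometric realization. We prove two lemmas about making choices over $Z$.

\subsection{Compatible choices} The first is a simplicial variant of a selection theorem of Uspenskij \cite{uspenskij}, proved by the usual induction over skeleta.

\begin{lemma}\label{lem.selection} Let $\Lambda$ be a set, and for each $z \in Z$ let $Y_z$ be a weakly contractible simplicial complex with vertices in $\Lambda$. Suppose that $\{z \mid \sigma \text{ is a simplex of } Y_z\}$ is open for each finite $\sigma \subset \Lambda$. Then $Z$ has an open cover $\{U_\beta\}_{\beta \in \Lambda}$ such that $\{\beta \mid z \in U_\beta\}$ is a simplex of $Y_z$ for every $z$.\end{lemma}

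\begin{proof}For $-1 \leq n \leq \dim Z$ we construct a finite set $\cF_n$ of pairs $(F,Q)$, where $F \subset Z$ is closed and $Q$ is a finite complex contained in $Y_z$ for all $z \in F$. We write $Q_n(z) \subset Y_z$ for the union of the $Q$ over all $(F,Q) \in \cF_n$ with $z \in F$.

Start with $\cF_{-1} = \varnothing$. Given $\cF_{n-1}$ and $z \in Z$, choose a non-empty finite subcomplex $Q^z \subset Y_z$ containing $Q_{n-1}(z)$, such that the inclusion $Q_{n-1}(z) \subset Q^z$ is null-homotopic. Choose a closed neighborhood $F^z$ of $z$ so small that
\[Q_{n-1}(z') \subset Q_{n-1}(z) \quad \text{and} \quad Q^z \subset Y_{z'} \qquad \text{for all } z' \in F^z.\]
The first condition can be met because the finitely many sets $F$ in $\cF_{n-1}$ are closed, and the second by hypothesis. Let $\cF_n$ consist of finitely many pairs $(F^z,Q^z)$ such that the interiors of the $F^z$ cover $Z$. Then $Q_{n-1}(z') \subset Q_n(z')$ for all $z' \in Z$.

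Subdivide $Z$ until, for each $n \geq 0$, every simplex lies in one of the closed sets of $\cF_n$. We define a continuous map $\mu$ from $Z$ to the union of all the chosen $|Q|$, one skeleton at a time, so that $\mu(z') \in |Q_n(z')|$ on the $n$-skeleton. An $n$-simplex lies in some $F^z$ with $(F^z,Q^z) \in \cF_n$. Thus $\mu$ sends its boundary into $|Q_{n-1}(z)|$, and we may extend $\mu$ to a map from the simplex to $|Q^z|$.

Now $\mu(z) \in |Y_z|$ for all $z$. Let $U_\beta$ be the set where the barycentric coordinate of $\mu$ at $\beta$ is positive.\end{proof}

\subsection{Unique choices} The second lemma is a version for covering spaces of a device of Kolmogorov and Ostrand \cite{ostrand}.

\begin{lemma}\label{lem.ostrand} Suppose $\dim Z \leq i$. Let $\pi \colon \tilde{Z} \to Z$ be a finite covering space and $\cU$ an open cover of $\tilde{Z}$. Then there are finitely many pairwise disjoint compact subsets of $\tilde{Z}$, each contained in a member of $\cU$, whose union omits at most $i$ points from each fiber of $\pi$.\end{lemma}

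\begin{proof}Subdivide $Z$ and lift the triangulation, so that the star of each vertex $v$ of $\tilde{Z}$ lies in a member of $\cU$. Let $x_v \colon \tilde{Z} \to [0,1]$ be the barycentric coordinate at $v$. Choose pairwise disjoint non-empty intervals $J_v = (a_v,b_v) \subset (0,\frac{1}{i+1})$, one for each vertex, and consider the compact set
\[K \coloneqq \{y \in \tilde{Z} \mid x_v(y) \notin J_v \text{ for all } v\}.\]
Every point has a coordinate that is at least $\frac{1}{i+1}$, so the set $\sigma(y) \coloneqq \{v \mid x_v(y) \geq b_v\}$ is non-empty. It is locally constant on $K$. The level sets of $\sigma$ therefore partition $K$ into finitely many compact sets, each contained in a star.

Fix $z \in Z$. For each $y \notin K$ over $z$, choose a vertex $v$ with $x_v(y) \in J_v$. Different points $y$ give different vertices, since $\pi$ is injective on open stars, and hence give different numbers $x_v(y)$. These numbers are barycentric coordinates of $z$ lying in $(0,\frac{1}{i+1})$, and $z$ has at most $i$ of those.\end{proof}

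\section{The covering}\label{sec.covering}

In place of a resolution of $\cC_k(M)$, we use an open cover of the parameter space of a family. Over each open set, one circle can be split off towards the boundary.

\subsection{The covering} By a \emph{ball} we mean an embedded closed $3$-ball in $\inte M$.

\begin{definition}A ball or half-ball \emph{isolates} the circle $c \in \bfc$ if $c$ bounds an embedded disk in its interior and it is disjoint from the other circles of $\bfc$. For a half-ball $W$, let $A(W) \subset \cC_k(M)$ consist of those $\bfc$ in which $W$ isolates a circle.\end{definition}

By isotopy extension, isolating a circle is an open condition on $\bfc$. In particular $A(W)$ is open. The goal of this section is the following.

\begin{theorem}\label{thm.cover} Let $Z$ be a finite simplicial complex of dimension $\leq i$ and let $f \colon Z \to \cC_k(M)$ be continuous, with $2i<k$. Then there are an open cover $V_1,\ldots,V_n$ of $Z$ and half-balls $W_0,W_1,\ldots,W_n$ such that for $1 \leq r,s \leq n$:
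\begin{enumerate}[(i)]
\item $f(V_s) \subset A(W_s)$,
\item $W_r \cap W_s = \varnothing$ whenever $r \neq s$ and $V_r \cap V_s \neq \varnothing$,
\item $W_0 \cap W_s = \varnothing$.
\end{enumerate}
\end{theorem}

\subsection{A complex of balls} As with the separating spheres of \cite{brendlehatcher,boydbregman}, a vertex of our complex takes care of all circles at once. However, two choices made for the same circle may intersect arbitrarily.

\begin{definition}Let $\bfc \in \cC_k(M)$. A \emph{disk system} is a family $(D_c)_{c \in \bfc}$ of disjoint embedded disks in $\inte M$ with $\partial D_c = c$. A \emph{ball system} is a family $(B_c)_{c \in \bfc}$ of disjoint balls such that $B_c$ isolates $c$. Two systems $(S_c)$ and $(S'_c)$ are \emph{compatible} if
\[S_c \cap S'_{c'} = \varnothing \qquad \text{for all } c \neq c'.\]
The simplicial complexes $\sD(\bfc)$ and $\sB(\bfc)$ have as simplices the non-empty finite sets of pairwise compatible disk systems and ball systems, respectively.\end{definition}

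Recall that two simplicial maps $g,g'$ are \emph{contiguous} if $g(\sigma) \cup g'(\sigma)$ is a simplex for each simplex $\sigma$. Contiguous maps are linearly homotopic.

\begin{lemma}\label{lem.contractible} The complex $\sB(\bfc)$ is weakly contractible.\end{lemma}

\begin{proof}Fix a disk system $\Delta = (\Delta_c)$. Thickening it shows that $\sB(\bfc)$ is non-empty. We must show that the inclusion of a finite subcomplex $Q \subset \sB(\bfc)$ is null-homotopic. Write the vertices of $Q$ as $v = (B^v_c)$.

Split each $\Delta_c$ along a circle into a closed collar $R_c$ of $c$ and a smaller closed disk $\Delta'_c$. Take the collar so thin that $R_c \subset B^v_c$ for all $v$, and put $\Delta' \coloneqq \bigcup_c \Delta'_c$. This compact surface is disjoint from the circles of $\bfc$. Hence for all $v$ and $c$ there is a disk $D^v_c \subset \inte B^v_c$ with boundary $c$ that is transverse to $\Delta'$ and to $\partial \Delta'$. We obtain a simplicial map $d \colon Q \to \sD(\bfc)$, $v \mapsto (D^v_c)$, with the following properties:
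\begin{enumerate}[(a)]
\item each $D^v_c$ meets $\Delta'$ transversally, in finitely many closed curves in $\inte \Delta'$ and arcs ending on $\partial \Delta'$,
\item $D^v_c \cap R_{c'} = \varnothing$ for $c \neq c'$.
\end{enumerate}

\medskip
\textbf{Step 1: $d$ is null-homotopic.} We prove this for every simplicial map satisfying (a) and (b), by induction on the number of closed curves in (a), summed over all $v$ and $c$. For $c \neq c'$, property (b) shows that $D^v_c \cap \Delta_{c'}$ consists of closed curves only. So if there are no closed curves, every $d(v)$ is compatible with $\Delta$, and $d$ lands in the star of $\Delta$.

Otherwise, each closed curve bounds a disk in $\inte \Delta'$. Choose one of these disks $E$ that is minimal under inclusion, and let $\partial E$ be a component of $D^v_c \cap \Delta'$. If a component of any $D^w_{c'} \cap \Delta'$ misses $\partial E$, then it misses $E$: otherwise it would lie in $\inte E$, and would be a closed curve bounding a smaller disk. Thus $D^v_c \cap E = \partial E$, and
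\begin{equation}\label{eq.innermost} D^w_{c'} \cap D^v_c = \varnothing \quad \Longrightarrow \quad D^w_{c'} \cap E = \varnothing.\end{equation}

Remove from $D^v_c$ the subdisk bounded by $\partial E$ and cap the remaining annulus with $E$. Push the cap slightly off $\Delta'$, to the side from which the annulus arrives, and smooth the corner. The result is an embedded disk with boundary $c$, lying as close as we like to $D^v_c \cup E$. Its intersection with $\Delta'$ consists of some of the components of $D^v_c \cap \Delta'$, not including $\partial E$.

Replace $D^v_c$ by this disk in the system $d(v)$. By \eqref{eq.innermost} we get a disk system that is compatible with $d(v)$, and with $d(w)$ for every $w$ adjacent to $v$. Changing $d$ at $v$ in this way gives a simplicial map contiguous to $d$. It satisfies (a) with fewer closed curves, and it satisfies (b) because $E$ misses all the collars. This completes the induction.

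\medskip
\textbf{Step 2: thickening.} Return to the original map $d$. By Step 1 it is null-homotopic in a finite subcomplex $Q' \subset \sD(\bfc)$. Thicken each of the finitely many disks $D$ occurring in $Q'$ to a ball $\nu(D)$ containing $D$ in its interior. Take these so thin that disjoint disks have disjoint thickenings and that $\nu(D^v_c) \subset B^v_c$ for all $v$ and $c$. This defines a simplicial map $\nu \colon Q' \to \sB(\bfc)$. The composite $\nu \circ d$ is null-homotopic and is contiguous to the inclusion of $Q$.
\end{proof}

\subsection{Finding balls} For the rest of this section, let $f \colon Z \to \cC_k(M)$ be as in Theorem \ref{thm.cover}. Consider the $k$-fold covering space
\[\pi \colon \tilde{Z} \coloneqq \{(z,c) \mid z \in Z,\ c \in f(z)\} \lra Z,\]
and write $c(y)$ for the circle marked by $y \in \tilde{Z}$.

\begin{lemma}\label{lem.balls} There are a compact set $K \subset \tilde{Z}$ omitting at most $i$ points from each fiber, and a locally constant function $y \mapsto B(y)$ from $K$ to the set of balls, such that $B(y)$ isolates $c(y) \in f(\pi(y))$ and distinct points of $K$ in the same fiber have disjoint balls.\end{lemma}

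\begin{proof}Let $\Lambda$ be the set of unordered $k$-tuples of disjoint balls. A ball system is determined by its underlying element of $\Lambda$, and a simplex of $\sB(\bfc)$ remains a simplex when $\bfc$ is perturbed. By Lemma \ref{lem.contractible} we may therefore apply Lemma \ref{lem.selection} to $Y_z = \sB(f(z))$, obtaining an open cover $\{U_\beta\}$ of $Z$. The open sets
\[U_{\beta,B} \coloneqq \{y \in \tilde{Z} \mid \pi(y) \in U_\beta,\ c(y) \subset \inte B\}, \qquad \beta \in \Lambda,\ B \in \beta,\]
cover $\tilde{Z}$. Let $K$ be the union of the compact sets that Lemma \ref{lem.ostrand} gives for this cover. For each of these sets choose a $U_{\beta,B}$ containing it, and put $B(y) = B$ on it. If $y \neq y'$ in $K$ both lie over $z$, then $B(y)$ and $B(y')$ belong to different circles in two compatible ball systems for $f(z)$, so they are disjoint.\end{proof}

\subsection{Finding tethers} A \emph{tether} for a ball $B$ is an embedded arc from $\partial B$ to $\partial_0 M$ that meets $B \cup \partial M$ only at its ends, and does so transversally. For $y \in K$, we want a tether for $B(y)$ that avoids
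\[X(y) \coloneqq \bigcup_{y'} c(y') \,\cup \bigcup_{y' \in K} B(y'),\]
where $y'$ runs over the points other than $y$ in the fiber containing $y$. By Lemma \ref{lem.balls}, $X(y)$ is a disjoint union of balls and circles, and it misses $B(y)$.

The space of pairs $(y,y')$ of distinct points in a fiber is a finite covering space of $Z$, so it is compact. Since $K$ is compact, $c(-)$ is continuous and $B(-)$ is locally constant, it follows that
\begin{equation}\label{eq.compact} \{(y,x) \in K \times M \mid x \in X(y)\} \quad \text{is compact.}\end{equation}

\begin{lemma}\label{lem.tethers} There are pairwise disjoint non-empty compact sets $K_1,\ldots,K_n \subset K$ and pairwise disjoint arcs $\gamma_1,\ldots,\gamma_n$ such that:
\begin{enumerate}[(i)]
\item $\bigcup_s K_s$ omits at most $2i$ points from each fiber of $\pi$,
\item $B(-)$ has a constant value $B_s$ on $K_s$,
\item $\gamma_s$ is a tether for $B_s$ that misses the compact set $X_s \coloneqq \bigcup_{y \in K_s} X(y)$.
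\end{enumerate}
\end{lemma}

\begin{proof}Finitely many disjoint balls and circles do not disconnect $M$. So for each $y \in K$ there is a tether for $B(y)$ missing $X(y)$. By \eqref{eq.compact}, $y$ has an open neighborhood $N_y \subset \tilde{Z}$ such that for all $y_1 \in N_y \cap K$ we have $B(y_1) = B(y)$ and the same tether misses $X(y_1)$.

Apply Lemma \ref{lem.ostrand} to the cover of $\tilde{Z}$ by the $N_y$ and $\tilde{Z} \setminus K$. Let $K_1,\ldots,K_n$ be the non-empty intersections of the resulting compact sets with $K$. Their union omits at most $i+i$ points from each fiber. Each $K_s$ lies in some $N_y$, which supplies $B_s$ and $\gamma_s$. The set $X_s$ is compact by \eqref{eq.compact}, so (iii) survives small perturbations of the tether $\gamma_s$. Since $M$ has dimension $3$, general position then makes the arcs pairwise disjoint.\end{proof}

\subsection{The proof of Theorem \ref{thm.cover}} Put $Z_s \coloneqq \pi(K_s)$ and $T_s \coloneqq B_s \cup \gamma_s$, so that $T_s \cap X_s = \varnothing$. The compact sets $Z_s$ cover $Z$ because $2i<k$.

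Suppose that $r \neq s$ and $z \in Z_r \cap Z_s$. Then $K_r$ and $K_s$ contain points over $z$, which are distinct since $K_r \cap K_s = \varnothing$. Hence $B_r \subset X_s$ and $B_s \subset X_r$. As the tethers are disjoint, we conclude that $T_r \cap T_s = \varnothing$.

The $T_s$ meet $\partial M$ in finitely many points, so there is a half-ball $W_0$ missing all of them. Moreover, every open neighborhood $U$ of $T_s$ contains a half-ball $W_s$ with $B_s \subset \inte W_s$. Indeed, an isotopy supported in $U$ shrinks $B_s$ and draws it along $\gamma_s$ into the interior of a small half-ball in $U$, and we let $W_s$ be the preimage of that half-ball. Take the neighborhoods so small that $W_s$ misses $X_s \cup W_0$, and that $W_r \cap W_s = \varnothing$ whenever $T_r \cap T_s = \varnothing$.

Then $W_s$ isolates $c(y)$ for all $y \in K_s$, so (i)--(iii) of the theorem hold with $Z_s$ in place of $V_s$. The $Z_s$ are compact and the $A(W_s)$ are open. Hence (i)--(iii) still hold for sufficiently small open neighborhoods $V_s$ of the $Z_s$. \qed

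\section{The proof of the main theorem}\label{sec.proof}

We first check that $t$ is well defined up to homotopy and injective on homology. We then identify the intersections of the sets $A(W)$, and deduce surjectivity from Theorem \ref{thm.cover}. We abbreviate $\cC_k(M)$ to $\cC_k$.

\subsection{The stabilization map} Any two embeddings $D^2 \hookrightarrow \bR^3$ are isotopic, so $\cC_1(\inte W)$ is path-connected for each half-ball $W$.

\begin{lemma}\label{lem.unique} The homotopy class of $t$ does not depend on $W$, $\rho_W$ or $c$.\end{lemma}

\begin{proof}The map $\rho_W$ induces a homeomorphism $\cC_k \to \cC_k(M \setminus W)$, whose composite with the inclusion into $\cC_k$ is homotopic to the identity. So this inclusion is a homotopy equivalence. Thus $t$ represents the unique homotopy class whose restriction to $\cC_k(M \setminus W)$ is the class of $\bfc \mapsto c \sqcup \bfc$. Given another pair $(W',c')$, the disk theorem and isotopy extension provide a diffeomorphism $\phi$ of $M$, isotopic to the identity, that takes $W$ to $W'$ and $c$ to $c'$. Then $\phi t \phi^{-1} \simeq t$ has the property just described for $(W',c')$.\end{proof}

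The next lemma is Dold's transfer argument \cite{dold}, as used in \cite{rw,kupers}.

\begin{lemma}\label{lem.injective} The map $t_* \colon H_*(\cC_k) \to H_*(\cC_{k+1})$ is split injective.\end{lemma}

\begin{proof}For $0 \leq j \leq m$, unlinks with $j$ of their circles marked form a finite covering space of $\cC_m$. Let $\tau_j \colon H_*(\cC_m) \to H_*(\cC_{m-j})$ be its transfer, followed by deletion of the marked circles. Thus $\tau_0 = \mr{id}$. Put $\tau_j = 0$ for $j>m$.

The pullback of this covering space along $t$ splits into two parts, according to whether the new circle is unmarked or marked. As $\rho_W$ is isotopic to the identity, this gives $\tau_j t_* = t_* \tau_j+\tau_{j-1}$ for $j \geq 1$. On $H_*(\cC_k)$ we therefore have
\[\Big(\sum_{j=1}^{k+1} (-t_*)^{j-1}\tau_j\Big)\, t_* = \sum_{j=1}^{k+1} \Big((-t_*)^{j-1}\tau_{j-1}-(-t_*)^{j}\tau_j\Big) = \mr{id}. \qedhere\]
\end{proof}

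\subsection{Identifying the intersections} Suppose $t$ is defined using a half-ball $W_0$ and a circle $c_0$. Put $I_k \coloneqq t(\cC_{k-1}) \subset \cC_k$ for $k \geq 1$, and $I_0 \coloneqq \varnothing$. Unlinkedness is invariant under isotopy, so $I_k$ consists of all unlinks that contain $c_0$ and whose other circles miss $W_0$. The map $t$ is a homeomorphism onto $I_k$, and Lemma \ref{lem.injective} gives
\begin{equation}\label{eq.coker} H_*(\cC_k,I_k) \cong H_*(\cC_k)/\,\mr{im}(t_*).\end{equation}
By Lemma \ref{lem.unique} these groups do not depend on the choices.

\begin{lemma}\label{lem.product} Let $W_0,W_1,\ldots,W_m$ be disjoint half-balls with $1 \leq m \leq k$, and put $A \coloneqq A(W_1) \cap \cdots \cap A(W_m)$. Choose $\rho_{W_1},\ldots,\rho_{W_m}$ supported in disjoint neighborhoods that miss $W_0$, and let $\rho$ be their composite. Then $(c_1,\ldots,c_m,\bfc) \mapsto c_1 \sqcup \cdots \sqcup c_m \sqcup \rho(\bfc)$ is a homeomorphism of pairs
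\[\Big(\prod_{s=1}^m \cC_1(\inte W_s)\Big) \times (\cC_{k-m},I_{k-m}) \overset{\cong}{\lra} (A,A \cap I_k).\]
\end{lemma}

\begin{proof}The inverse records the $m$ isolated circles and applies $\rho^{-1}$ to the others. This yields an unlink because $\rho$ is isotopic to the identity. The subspaces correspond because $\rho$ is injective and is the identity near $W_0$.\end{proof}

\subsection{Finishing the proof} By Lemma \ref{lem.injective} and \eqref{eq.coker}, Theorem \ref{thm.main} follows from the next proposition, applied with $k+1$ in place of $k$. The induction is a relative form of Quillen's stability argument, compare \cite{rw}.

\begin{proposition}We have $H_i(\cC_k,I_k) = 0$ for $2i<k$.\end{proposition}

\begin{proof}We use induction on $k$. There is nothing to prove for $k=0$. Every class in $H_i(\cC_k)$ is in the image of $f_*$ for some map $f \colon Z \to \cC_k$ from a finite simplicial complex of dimension $\leq i$. By \eqref{eq.coker} it suffices to show that for each such $f$ the map
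\begin{equation}\label{eq.goal} f_* \colon H_i(Z) \lra H_i(\cC_k,I_k)\end{equation}
is zero, and we may choose the half-ball defining $I_k$ after $f$. Take $V_1,\ldots,V_n$ and $W_0,\ldots,W_n$ from Theorem \ref{thm.cover}, and define $I_k$ using $W_0$.

For non-empty $\sigma \subset \{1,\ldots,n\}$ put $V_\sigma \coloneqq \bigcap_{s \in \sigma} V_s$ and $A_\sigma \coloneqq \bigcap_{s \in \sigma} A(W_s)$. Let $N_p$ be the set of $\sigma$ with $p+1$ elements and $V_\sigma \neq \varnothing$. Writing $S_*$ for singular chains, $f$ induces a map of Mayer--Vietoris double complexes
\[\bigoplus_{\sigma \in N_p} S_q(V_\sigma) \lra E_{p,q} \coloneqq \bigoplus_{\sigma \in N_p} S_q(A_\sigma,A_\sigma \cap I_k), \qquad p,q \geq 0.\]
The differentials in the $p$-direction are alternating sums of inclusions. This map is compatible with the augmentations to $S_*(Z)$ and $S_*(\cC_k,I_k)$. Since the $V_s$ form an open cover, the total complex on the left computes $H_*(Z)$ \cite[\S 15]{botttu}. So \eqref{eq.goal} factors through the augmentation $H_i(\mr{Tot}\,E) \to H_i(\cC_k,I_k)$, and we show that the latter is zero. Lemma \ref{lem.product} applies to every $\sigma \in N_p$, by parts (ii) and (iii) of Theorem \ref{thm.cover}.

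Let $p \geq 1$. Then $2(i-p)<k-2p \leq k-p-1$, so by induction $H_q(\cC_{k-p-1},I_{k-p-1}) = 0$ for $q \leq i-p$. Lemma \ref{lem.product} and the K\"unneth theorem give $H_{i-p}(A_\sigma,A_\sigma \cap I_k) = 0$ for $\sigma \in N_p$. Thus no column with $p \geq 1$ has homology in total degree $i$, and the inclusion of the column $p=0$ induces a surjection
\[\bigoplus_{\{s\} \in N_0} H_i(A(W_s),A(W_s) \cap I_k) \lra H_i(\mr{Tot}\,E).\]

It remains to see that each summand maps to zero in $H_i(\cC_k,I_k)$. Choose $c_s$ in the path-connected space $\cC_1(\inte W_s)$ and let $t_s(\bfc) \coloneqq c_s \sqcup \rho_{W_s}(\bfc)$. Consider
\[H_i(\cC_{k-1}) \lra H_i(\cC_{k-1},I_{k-1}) \xrightarrow{(t_s)_*} H_i(A(W_s),A(W_s) \cap I_k) \lra H_i(\cC_k,I_k).\]
The first map is surjective by \eqref{eq.coker}. By induction $H_q(\cC_{k-1},I_{k-1}) = 0$ for $q<i$, so the second map is an isomorphism by Lemma \ref{lem.product} and the K\"unneth theorem. By Lemma \ref{lem.unique}, $t_s \colon \cC_{k-1} \to \cC_k$ is homotopic to $t$, whose image is $I_k$. So the composite is zero, and therefore the third map is zero.\end{proof}

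\section{Generalizations and sharpness}\label{sec.complements}

\subsection{Circles with additional structure} For a subgroup $G \subset \mr{Diff}(S^1)$, put
\[\cC^G_k(M) \coloneqq \mr{Emb}^\mr{unl}\Big(\bigsqcup_k S^1,M\Big)\Big/\,(G \wr \fS_k).\]
Examples are the spaces of oriented and of parametrized unlinked circles.

\begin{corollary}Theorem \ref{thm.main} holds with $\cC^G_k(M)$ in place of $\cC_k(M)$.\end{corollary}

\begin{proof}Given $f \colon Z \to \cC^G_k(M)$, apply Theorem \ref{thm.cover} to the underlying family in $\cC_k(M)$. The space $\cC_1^G(\bR^3)$ is path-connected, being a continuous image of the space of embeddings $D^2 \hookrightarrow \bR^3$. The arguments of Section \ref{sec.proof} then apply without change.\end{proof}

\subsection{Sharpness of the range} Theorem \ref{thm.main} says that $H_i$ is stable from $k=2i$ onwards. It never stabilizes earlier.

\begin{proposition}For $i \geq 1$, the map $t_* \colon H_i(\cC_{2i-1}(M)) \to H_i(\cC_{2i}(M))$ is not surjective.\end{proposition}

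\begin{proof}Marking one circle defines a $k$-fold covering space of $\cC_k(M)$. Its classifying map $\cC_k(M) \to B\fS_k$ commutes with stabilization up to homotopy. The ring $\bigoplus_k H_*(B\fS_k;\bF_2)$ is polynomial, and the non-zero classes $e \in H_0(B\fS_1;\bF_2)$ and $u \in H_1(B\fS_2;\bF_2)$ are among its polynomial generators \cite{nakaoka,clm}. Stabilization is multiplication by $e$.

Place two circles in each of $i$ disjoint balls. Exchanging the two circles in each ball independently gives a map $(S^1)^i \to \cC_{2i}(M)$. The fundamental class of the torus maps to $u^i$, which is not a multiple of $e$.\end{proof}

\end{document}
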